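# All conserved integrals of the finite dimensional Hamiltonian systems derived from the U(n) principal chiral field

Claude

*Autonomous unpublished manuscript*

## Abstract

Nonlinearization of the Lax pair of the $U(n)$ principal chiral field at $N$ distinct real spectral parameters gives two commuting Hamiltonian systems in $\mathbb R^{2nN}$. Zhou showed that their Lax integrals are too few for Liouville integrability, and completed them when $n=2$. We determine all conserved integrals of these systems, for all $n,N\ge2$ and every choice of the spectral parameters. Let $r=\min(n,N)$ and $d=rN-r(r-1)/2$. Almost every trajectory is dense in a torus of dimension exactly $d$. Every polynomial conserved integral is a polynomial in the Lax integrals and the $U(n)$ charges. The systems are Liouville integrable, and exactly $nN-d$ extra integrals are needed. More generally, we classify the non-resonant Hamiltonians among all polynomials in the Lax integrals. This also proves non-resonance of every nontrivial Mishchenko–Fomenko top on $u(N)$.

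## 1. Introduction

The nonlinearization method [1] turns a Lax pair in 1+1 dimensions into finite dimensional Hamiltonian systems. These inherit a Lax operator, whose spectral invariants are conserved. We call them the Lax integrals.

Zhou [2] applied the method to the $U(n)$ principal chiral field and found that the Lax integrals do not suffice for Liouville integrability. For $n=2$ he restored integrability by adding one of the charges of the $U(n)$ symmetry. He left the case $n>2$ open. His example raises a stronger question: what are *all* the conserved integrals that the Lax operator misses?

The existence of enough integrals can now be deduced from general theory. The duality of Adams, Harnad and Hurtubise [3] identifies the Lax integrals with the argument shift integrals of Mishchenko and Fomenko [4] on $u(N)$. These are complete on every semisimple orbit, as proved by Panyushev and Yakimova [5], and Gelfand–Tsetlin functions [6] can be added to them. We include a direct proof, but regard this part as preparatory.

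Such results do not exclude further integrals of a given Hamiltonian. The closest result in that direction known to us is due to Rybnikov [7]. In a semisimple Lie algebra, for shifts outside a countable union of proper algebraic sets, the argument shift algebra is the Poisson centralizer of its quadratic part. His proof starts from a quadratic Hamiltonian with rationally independent coefficients. It does not cover a prescribed Hamiltonian with prescribed parameters, and it concerns polynomial integrals only. Non-resonance of the Mishchenko–Fomenko tops on compact Lie algebras appears as an unproved hypothesis in [8, Sec. 5].

Our main result is a necessary and sufficient condition for a polynomial in the Lax integrals to be non-resonant, with no genericity assumption (Theorem 3). Both Hamiltonians of the principal chiral field satisfy it, which determines all their conserved integrals (Theorem 4). For $u(N)$ it extends Rybnikov's conclusion to every regular real shift and every single nontrivial Hamiltonian (Theorem 5).

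Sec. 2 recalls the systems. Sec. 3 counts the independent integrals and proves Liouville integrability. Sec. 4 shows that the regular level sets form one connected family. Sec. 5 constructs action variables and computes part of their monodromy, which is the key step. The main theorems are proved in Sec. 6.

## 2. Hamiltonian systems and their Lax integrals

The $U(n)$ principal chiral field is governed by
$$P_t+Q_x=0,\qquad P_t-Q_x+[P,Q]=0,\qquad P,Q\in u(n).\tag{1}$$
Let $\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_N)$ have distinct real entries. The phase space $M=\mathbb R^{2nN}$ consists of the complex $n\times N$ matrices $\Phi=(\phi_{j\alpha})$, with Hamiltonian equations $i\dot\Phi=\partial H/\partial\bar\Phi$. Put
$$L(\lambda)=\Phi(\lambda-\Lambda)^{-1}\Phi^*,\qquad H^x=-\tfrac12\operatorname{tr}L(1)^2,\qquad H^t=-\tfrac12\operatorname{tr}L(-1)^2 .$$
We assume $\lambda_\alpha\ne\pm1$ whenever $H^x$ or $H^t$ occurs. By [2, Lemmas 1 and 2], the two flows commute, and a joint solution gives the solution $P=iL(1)$, $Q=-iL(-1)$ of (1).

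Write
$$K=\Phi\Phi^*,\qquad X=\Phi^*\Phi,\qquad \rho_\alpha=X_{\alpha\alpha},\qquad r=\min(n,N),\qquad d=rN-\tfrac12r(r-1).$$
The entries of $K$ are the charges that generate the action of $U(n)$. If $H$ is a function of $X$ with $dH=\operatorname{tr}(G\,dX)$, its flow is
$$\dot\Phi=-i\Phi G,\qquad \dot X=i[G,X].\tag{2}$$

Let $p_m(\lambda)=\sum_{k\ge0}E^{(m)}_k\lambda^{-k-m}$ be the sum of the principal minors of order $m$ of $L(\lambda)$. The real polynomials $E^{(m)}_k$ are the *Lax integrals*.

**Lemma 1** ([2, Lemma 3]). *The Lax integrals commute with each other and with the entries of $K$.*

As in [3], we use the dual form of the spectral curve:
$$R(\lambda,z)=\det(\lambda-\Lambda-zX)=q_0(\lambda)\det(1-zL(\lambda))=\sum_{m=0}^r(-z)^mq_m(\lambda).\tag{3}$$
Here $q_0=\prod_\alpha(\lambda-\lambda_\alpha)$, and $q_m=q_0p_m$ is a polynomial of degree at most $N-m$. Hence every Lax integral is a linear combination of the $d$ components of
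$$E=\big(E^{(m)}_k\big)_{1\le m\le r,\ 0\le k\le N-m}.$$
These components are affine coordinates on the space
$$B=q_0+W,\qquad W=\operatorname{span}_{\mathbb R}\{z^m\lambda^k:\ 1\le m\le r,\ 0\le k\le N-m\}.$$
We therefore regard $E$ as the map $M\to B$, $\Phi\mapsto R$. It is proper, since $E^{(1)}_0=\sum|\phi_{j\alpha}|^2$.

The $E^{(1)}_k$ are linearly equivalent to $\rho_1,\dots,\rho_N$. The $E^{(m)}_0$ are the elementary symmetric functions of $r$ numbers $\kappa_1,\dots,\kappa_r$, which are the eigenvalues of $K$ and of $X$ apart from $n-r$ and $N-r$ zeros.

A *Lax Hamiltonian* is a real polynomial $h$ in $E$. Examples are
$$H^x=p_2(1)-\tfrac12p_1(1)^2,\qquad H^t=p_2(-1)-\tfrac12p_1(-1)^2.\tag{4}$$
Let $\mathcal A$ be the complex algebra generated by $E$ and the entries of $K$. Its elements are conserved by every Lax Hamiltonian.

## 3. Independence of the integrals and Liouville integrability

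Complexify $M$ to $M_{\mathbb C}$ by replacing $\Phi^*$ with an independent matrix $\Psi$. Let $\mathcal S\subset M_{\mathbb C}$ be the affine subspace
$$\Psi_{\alpha j}=\delta_{j,\min(\alpha,r)},\qquad \phi_{j\alpha}=1\ \ (j=\alpha+1),\qquad \phi_{j\alpha}=0\ \ (j>\alpha+1).$$
Its $d$ free coordinates are the $\phi_{j\alpha}$ with $j\le\min(\alpha,r)$. It adapts the Hessenberg sections of Tarasov and Kostant [9] to matrices of bounded rank.

**Lemma 2.** *The map $E:\mathcal S\to B_{\mathbb C}$ is bijective and has a polynomial inverse.*

*Proof.* On $\mathcal S$ only the first $r$ columns of $L$ are nonzero, so $p_m$ can be computed from the leading $r\times r$ block. In this block $L_{jk}=0$ for $j>k+1$, and $L_{k+1,k}=(\lambda-\lambda_k)^{-1}$.

Give the free coordinate $\phi_{j\alpha}$ the weight $\min(\alpha,r)-j+1$. Then $L_{jk}$ has weight $k-j+1$, and $p_m$ has weight $m$. There is one coordinate of weight $m$ for each $\alpha=m,\dots,N$, with row index $j(\alpha)=\min(\alpha,r)-m+1$. In a minor of order $m$ it can only be multiplied by $m-1$ subdiagonal entries, with which it forms a cycle. Thus
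$$p_m=(-1)^{m-1}\sum_{\alpha=m}^N\frac{\phi_{j(\alpha)\alpha}}{\lambda-\lambda_\alpha}\prod_{\beta=j(\alpha)}^{\min(\alpha,r)-1}\frac1{\lambda-\lambda_\beta}+\cdots,$$
where the omitted terms involve only coordinates of smaller weight.

The fraction with index $\alpha$ has a pole at $\lambda_\alpha$ and none at $\lambda_\beta$ for $\beta>\alpha$. So these $N-m+1$ fractions, multiplied by $q_0$, form a basis of the polynomials of degree at most $N-m$. The coordinates of weight $1,2,\dots,r$ are therefore recovered successively, and polynomially, from $q_1,\dots,q_r$. ∎

Let $Y$ be the variety of complex $n\times n$ matrices of rank at most $r$. It is irreducible and normal, of dimension $r(2n-r)$ [10]. Let $E'$ consist of the components of $E$ with $k\ge1$, and put
$$\Theta=(E',K):M_{\mathbb C}\to Z=\mathbb C^{d-r}\times Y.$$
Since $r(n+N-r)=nN$,
$$\dim Z=d-r+r(2n-r)=2nN-d.\tag{5}$$

**Lemma 3.**

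1. *The image of $\Theta$ contains the complement of a subvariety of codimension at least 2. In particular $\mathcal A\cong\mathbb C[Z]$.*
2. *A polynomial on $M_{\mathbb C}$ which is algebraic over $\mathcal A$ belongs to $\mathcal A$.*
3. *The $U(n)$-invariant elements of $\mathcal A$ are the polynomials in $E$.*

*Proof.* (1) If $n\le N$, let $Y'$ be the set of cyclic matrices. If $n>N$, let $Y'$ be the set of matrices of rank $N$ whose restriction to their image is cyclic. Noncyclic matrices have codimension 3, and for $n>N$ the matrices of rank below $N$ have codimension $2(n-N)+1$ in $Y$. So $Y\setminus Y'$ has codimension at least 2. The Jordan form of an element of $Y'$ is determined by its characteristic polynomial.

On $\mathcal S$ we have $K\in Y'$. Indeed, for $n\le N$, $K$ is a Hessenberg matrix with unit subdiagonal. For $n>N$, $K$ has rank $N$, and its restriction to its image is similar to $\Psi\Phi$, which is such a Hessenberg matrix.

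Given $(e',K_0)\in\mathbb C^{d-r}\times Y'$, Lemma 2 provides a point of $\mathcal S$ where $E'=e'$ and $K$ has the characteristic polynomial of $K_0$. Then $K_0=gKg^{-1}$ for some $g$, and $\Theta(g\Phi,\Psi g^{-1})=(e',K_0)$.

(2) Matrices that are similar over an extension field are similar over the ground field. So the last construction can be carried out over $\mathbb C(Z)$, and gives a rational section $s$ of $\Theta$. Let $f$ be a polynomial algebraic over $\mathcal A$. Its minimal polynomial over $\mathbb C(Z)$ has the root $f\circ s\in\mathbb C(Z)$, and so has degree one. Thus $f=F\circ\Theta$ with $F$ rational.

If $F$ were not regular, it would have a polar divisor, by normality. By (1), there would be a point of the image of $\Theta$ at which $1/F$ is regular and zero. This contradicts $f\cdot((1/F)\circ\Theta)=1$.

(3) Averaging over $U(n)$ fixes $E$ and turns a polynomial in $K$ into a polynomial in the $E^{(m)}_0$. ∎

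Let $K_{[k]}$ be the leading $k\times k$ block of $K$.

**Theorem 1.** *For all $n,N\ge1$, exactly $d$ of the Lax integrals are functionally independent. The components of $E$ and the $nN-d$ functions*
$$\operatorname{tr}K_{[k]}^{\,l},\qquad 1\le k\le n-1,\quad 1\le l\le\min(k,r),\tag{6}$$
*are in involution and are independent on a dense open subset of $M$. Hence $H^x$, $H^t$ and all other Lax Hamiltonians are Liouville integrable.*

*Proof.* The first assertion follows from Lemma 2. The entries of $K_{[k]}$ generate the action of $U(k)$, which preserves $\operatorname{tr}K_{[k']}^{\,l}$ for $k'\ge k$. Together with Lemma 1 this gives involution, as in [6].

Since $\Theta$ has dense image, it remains to show that the functions $\operatorname{tr}K_{[k]}^{\,l}$ with $1\le k\le n$ and $l\le\min(k,r)$ are algebraically independent on $Y$. Those with $k=n$ are equivalent to the $E_0^{(m)}$. By the converse of Cauchy's interlacing theorem [11, Sec. 4.3], any $n$ successively interlacing real lists, of lengths $1,\dots,n$, are the spectra of the leading blocks of a Hermitian matrix. Let the $k$-th list have $\min(k,r)$ positive members, the others being zero. The positive members can range over an open set, which proves independence. ∎

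**Remark 1.** For $n\le N$, exactly $n(n-1)/2$ extra integrals are needed. This is the number that should replace $n(n+1)/2$ in the closing remark of [2].

## 4. Regular level sets of the Lax integrals

From now on $n,N\ge2$. Let $C\subset M$ be the set where $\operatorname{rank}dE<d$, and put
$$M^\circ=M\setminus E^{-1}(E(C)),\qquad B^\circ=E(M^\circ).$$
Both sets are open, and $E:M^\circ\to B^\circ$ is a proper submersion. We show that they are connected.

When $r=N$, this section and Theorem 2 below are close to the known description of the singularities of argument shift systems on compact Lie algebras; see [12]. We need them for all $r$, and give proofs.

**Lemma 4.** *The set $C$ has codimension at least 2.*

*Proof.* Let $f$ be the greatest common divisor of the $d\times d$ minors of $dE$. It is homogeneous and can be taken real. It suffices to show that $f$ is constant.

The group $U(n)\times U(1)^N$ preserves $E$, and hence the line $\mathbb Rf$. Being compact and connected, it fixes $f$. So $f$ is invariant under $(\Phi,\Psi)\mapsto(g\Phi a^{-1},a\Psi g^{-1})$ for $g\in GL_n(\mathbb C)$ and invertible diagonal $a$.

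Let $o\in\mathcal S$ be the point where all free coordinates vanish. Then $f(o)\ne0$ by Lemma 2. The choice $g=\operatorname{diag}(s^{2j})$, $a=\operatorname{diag}(s^{2\min(\alpha,r)+1})$ sends $o$ to $so$. Thus $f(so)=f(o)$ for all $s\ne0$, and $f$ has degree zero. ∎

**Lemma 5.** *Suppose that $R=E(\Phi)$ satisfies the following conditions:*

- *(i) $\kappa_1,\dots,\kappa_r$ are distinct and nonzero;*
- *(ii) $q_r$ has no multiple root;*
- *(iii) the curve $R=0$ in $\mathbb C^2$ has no singular point.*

*Then $\Phi\notin C$.*

*Proof.* Let $\xi$ be a linear functional on $W$ vanishing on the image of $dE$. We show that $\xi=0$.

Near $z=0$, let $\mu_\alpha(z)$ be the eigenvalue of $\Lambda+zX$ with $\mu_\alpha(0)=\lambda_\alpha$, and let $\Pi_\alpha(z)$ be its spectral projector. A variation $S\in W$ of $R$ changes $\mu_\alpha$ by $\delta\mu_\alpha=-S/R_\lambda$, which vanishes at $z=0$. These $N$ germs determine $S$, because $\deg_\lambda S<N$. Hence there are polynomials $f_\alpha$ in $1/z$ such that
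$$\xi(S)=\sum_\alpha\operatorname*{Res}_{z=0}f_\alpha\,\delta\mu_\alpha\,\frac{dz}{z^2}.\tag{7}$$

Let $A(z)$ be the part of the Laurent series $\sum_\alpha f_\alpha\Pi_\alpha$ with nonpositive powers of $z$, and let $G$ be its constant term. For a variation $\delta X$ we have $\delta\mu_\alpha=z\operatorname{tr}(\Pi_\alpha\delta X)$, so (7) equals $\operatorname{tr}(G\,\delta X)$. This vanishes for all $\delta X=\delta\Phi^*\Phi+\Phi^*\delta\Phi$. Hence $\Phi G=0$ and $G\Phi^*=0$, so $XG=GX=0$. The full Laurent series commutes with $\Lambda+zX$, and therefore
$$[A(z),\Lambda+zX]=z[G,X]=0.$$

By (iii), the kernel of $\lambda-\Lambda-zX$ is a line at each point of the curve. So $A(z)$ acts on it by a scalar $f$. This function is holomorphic for $z\ne0$, and equals $f_\alpha+O(z)$ near $(\lambda_\alpha,0)$. The form $\eta=-S\,dz/(z^2R_\lambda)$ is holomorphic on the affine curve, apart from at most simple poles at $z=0$. Thus $\xi(S)$ is the sum of the residues of $f\eta$ on the affine curve.

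By (i) and (ii), the curve has $N$ unramified branches at $z=\infty$, of two kinds.

- On $r$ branches, $\lambda\sim\kappa_jz$. There $S/R_\lambda=O(z)$, so $\eta$ has at most a simple pole. The eigenvector tends to an eigenvector of $X$ with eigenvalue $\kappa_j\ne0$, which $G$ annihilates. Hence $f\to0$.
- On $N-r$ branches, $\lambda$ tends to a root of $q_r$. There $S/R_\lambda=O(1)$, so $\eta$ is holomorphic. Also $f$ is bounded, since $A(z)\to G$.

So $f\eta$ has no pole at infinity, and the residue theorem gives $\xi(S)=0$. ∎

**Lemma 6.** *The sets $M^\circ$ and $B^\circ$ are connected, and $M^\circ$ has full measure in $M$.*

*Proof.* For every $R\in E(M)$, the $\kappa_j$ are nonnegative, and $R(\cdot,z)$ has only real roots when $z$ is real. Letting $z\to\infty$, we see that $q_r$ has only real roots unless it vanishes identically.

Let $\Phi\notin C$ and $R=E(\Phi)$. Then $E$ is open at $\Phi$, so $R+\varepsilon z^r\in E(M)$ for all small real $\varepsilon$, and the same holds for small changes of $E^{(r)}_0=\prod\kappa_j$. In particular all $\kappa_j>0$. A real polynomial with a multiple real root acquires nonreal roots when a small constant of suitable sign is added. Apply this to $\prod_j(\kappa-\kappa_j)$, to $q_r$, and to $R(\cdot,z)$ for real $z\ne0$. It follows that (i) and (ii) hold, and that the curve has no singular point with real $z$.

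Let $\Sigma\subset B$ be the set of polynomials whose curve has a singular point with $z\notin\mathbb R$. By Lemma 5 and the preceding paragraph,
$$M\setminus M^\circ\subset C\cup\big(E^{-1}(\Sigma)\setminus C\big).$$

The set $\Sigma$ is semialgebraic. It is therefore a finite union of smooth manifolds, on each of which such a singular point $p(R)$ can be chosen smoothly. Differentiating $R(p(R))=0$ gives $S(p(R))=0$ for every tangent vector $S$. These are two independent real conditions, because $z,z^2\in W$ and $z$ is nonreal at $p(R)$. Hence $\Sigma$ has codimension at least 2.

Since $E$ is a submersion off $C$, Lemma 4 now shows that the closed semialgebraic set $M\setminus M^\circ$ has codimension at least 2. The lemma follows. ∎

## 5. Action variables and their monodromy

Choose positive numbers $\sigma_1,\dots,\sigma_r$ algebraically independent over $\mathbb Q(\lambda_1,\dots,\lambda_N)$, and put $\sigma_\alpha=0$ for $\alpha>r$. For $X=D=\operatorname{diag}(\sigma_\alpha)$, the spectral curve is a union of lines:
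$$R_0=\prod_\alpha\ell_\alpha,\qquad \ell_\alpha=\lambda-\lambda_\alpha-\sigma_\alpha z.$$
We call $R_0$ a *corner*, and likewise any polynomial obtained from it by permuting the $\sigma_\alpha$. Everything proved at $R_0$ holds at every corner after renumbering.

Write $\lambda_{\alpha\beta}=\lambda_\alpha-\lambda_\beta$ and $\sigma_{\alpha\beta}=\sigma_\alpha-\sigma_\beta$. A pair $\{\alpha,\beta\}$ is an *edge* if $\sigma_{\alpha\beta}\ne0$; there are $d-r$ edges. A triple is a *triangle* if its three pairs are edges. The two lines of an edge meet at $z_{\alpha\beta}=-\lambda_{\alpha\beta}/\sigma_{\alpha\beta}\ne0$, and no three lines meet in a point of $\mathbb C^2$.

For $R\in B_{\mathbb C}$ near $R_0$, let $\mu_\alpha(z)$ be the root of $R(\cdot,z)$ that reduces to $\lambda_\alpha+\sigma_\alpha z$ at $R_0$. It is holomorphic outside small discs around the points $z_{\alpha\beta}$. Label the $\kappa_j$ so that $\kappa_j(R_0)=\sigma_j$, and set $\kappa_\alpha\equiv0$ for $\alpha>r$. For each ordered edge define
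$$J_{\alpha\beta}=\frac1{2\pi i}\oint_{|z-z_{\alpha\beta}|=\epsilon}\mu_\alpha(z)\,\frac{dz}{z^2}.\tag{8}$$
These functions are holomorphic near $R_0$ and real on $B$. Put $J_{\alpha\beta}=0$ for other pairs. Periods of this kind are the customary action variables of Lax systems; see [13] for their use in computing monodromy.

The sum $\mu_\alpha+\mu_\beta$ extends holomorphically over the disc around $z_{\alpha\beta}$. Moreover $\mu_\alpha=\lambda_\alpha+\rho_\alpha z+O(z^2)$ at zero, and $\mu_\alpha=\kappa_\alpha z+O(1)$ at infinity. The residue theorem gives
$$J_{\beta\alpha}=-J_{\alpha\beta},\qquad \kappa_\alpha-\rho_\alpha=\sum_\beta J_{\alpha\beta}.\tag{9}$$
Let $I=(I_1,\dots,I_d)$ consist of $\kappa_1,\dots,\kappa_r$ and the $J_{\alpha\beta}$ for edges with $\alpha<\beta$.

**Lemma 7.** *The functions $I$ are local coordinates on $B_{\mathbb C}$ at $R_0$. The Hamiltonian flow of each $I_a\circ E$ is $2\pi$-periodic.*

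*Proof.* Let $S\in W_{\mathbb C}$ satisfy $dI(S)=0$ at $R_0$. On the line $\ell_\alpha=0$ we have $\delta\mu_\alpha=-S/\prod_{\beta\ne\alpha}\ell_\beta$. The form $\delta\mu_\alpha\,dz/z^2$ has at most simple poles at $0$, at $\infty$ and at the $z_{\alpha\beta}$. Its residues away from $0$ vanish by assumption, so the form is zero. Thus $S$ vanishes on all $N$ lines, and $S=0$ because $\deg_\lambda S<N$.

For $\kappa_j$, the matrix $G$ in (2) is a spectral projector of $X$, and periodicity is immediate.

For $J_{\alpha\beta}$ we use the factorization method [14]. Let $\Pi(z)$ be the spectral projector of $\Lambda+zX$ for $\mu_\alpha(z)$. Let $A_+(w)$ and $A_-(w)$ be the values of
$$\frac1{2\pi i}\oint\frac{\Pi(z)\,dz}{z-w}$$
inside and outside the circle of (8). Then $A_+-A_-=\Pi$ on the circle, $A_-(\infty)=0$, and $G=A_-(0)$.

Since $[\Pi(z),\Lambda+wX]=(w-z)[\Pi(z),X]$, the commutators $[A_\pm(w),\Lambda+wX]$ equal one matrix independent of $w$. Taking $w=0$ shows that it is $[G,\Lambda]$. So (2) gives, with flow time $s$,
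$$\frac{d}{ds}(\Lambda+wX)=i\,[G-A_\pm(w),\ \Lambda+wX].$$
Let $g_\pm(s,w)$ solve $\dot g_\pm=i(G-A_\pm)g_\pm$ with $g_\pm(0,w)=1$. On the circle, $\Pi(s,w)=g_+\Pi(0,w)g_+^{-1}$. Hence
$$\frac d{ds}(g_-^{-1}g_+)=-i\,g_-^{-1}g_+\,\Pi(0,w),\qquad g_-^{-1}g_+=e^{-is\Pi(0,w)}.$$

At $s=2\pi$ the functions $g_\pm$ therefore join to a holomorphic function on the Riemann sphere. It is the constant $g_-(2\pi,0)=1$. Finally, $\Phi(s)g_-(s,\infty)$ is independent of $s$ by (2). Thus $\Phi(2\pi)=\Phi(0)$. ∎

Let $T_\Phi$ denote the joint level set of $E$ and $K$ through $\Phi$.

**Theorem 2.** *For every $\Phi\in M^\circ$, the set $T_\Phi$ is a single torus of dimension $d$, and is one orbit of the joint flow of $E$. Moreover, $R_0$ lies in the closure of $B^\circ$.*

*Proof.* Let $\mathcal O$ be the $U(N)$ conjugacy class of $D$, with its standard symplectic form. A point of $\mathcal O$ with $R=R_0$ has the same diagonal and the same norm as $D$, so it equals $D$. By compactness, all points of $\mathcal O$ with $R$ near $R_0$ are near $D$.

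By Lemma 7, the $J_{\alpha\beta}$ generate a Hamiltonian torus action near $D$ in $\mathcal O$, and it fixes $D$. Second order perturbation of $\mu_\alpha$ in (8) gives
$$J_{\alpha\beta}=|X_{\alpha\beta}|^2/\sigma_{\alpha\beta}+O(|X-D|^3).$$
The $X_{\alpha\beta}$, one for each edge, are local coordinates on $\mathcal O$. By the equivariant Darboux theorem, there are complex-valued local coordinates in which $J_{\alpha\beta}=|w_{\alpha\beta}|^2/\sigma_{\alpha\beta}$ exactly.

For small nonzero values of all $|w_{\alpha\beta}|$, the level set in $\mathcal O$ is a torus on which the $dJ_{\alpha\beta}$ are independent. The $d\kappa_j$ are independent and vanish along $\mathcal O$. So the corresponding $R$ lies in $B^\circ$. The fibres of $\Phi\mapsto X$ are $U(n)$ orbits, so $E^{-1}(R)$ is connected. By Lemma 6 and Ehresmann's theorem, $E^{-1}(R)$ is connected for every $R\in B^\circ$.

For such $R$, the $\kappa_j$ are positive and distinct, by the proof of Lemma 6. Thus $K$ maps $E^{-1}(R)$ equivariantly onto $U(n)/(U(1)^r\times U(n-r))$. This flag manifold is simply connected, and has dimension $2nN-2d$ by (5). Hence the fibre $T_\Phi$ is a compact connected manifold of dimension $d$. The $d$ Hamiltonian vector fields of $E$ are independent, commute and are tangent to it. ∎

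We call a Lax Hamiltonian $h$ *essential* if it depends on some $E^{(m)}_k$ with $m\ge2$ and $k\ge1$. Equivalently, it is not a polynomial in the $\rho_\alpha$ and the $\operatorname{tr}X^k$ alone. This requires $N\ge3$.

When $N\le n$, we call $h$ *shift invariant* if it is unchanged by $X\mapsto X+c$ for all real $c$. On $B$ this shift is $R(\lambda,z)\mapsto R(\lambda-cz,z)$. It adds $c$ to each $\kappa_j$ and fixes each $J_{\alpha\beta}$.

Let $V(h)$ be the space of vector fields $v=\sum v_a\,\partial/\partial I_a$, with constant complex coefficients, such that $v(h)\equiv0$ near $R_0$.

**Lemma 8.** *Let $h$ be essential and, if $N\le n$, not shift invariant. Then $V(h)=0$.*

*Proof.* **Step 1: analytic continuation.** The condition $v\in V(h)$ is the identity
$$\det\begin{pmatrix}\partial I/\partial E&(v_a)\\ \partial h/\partial E&0\end{pmatrix}\equiv0.$$
It persists when $I$ is continued analytically in $B_{\mathbb C}$. Suppose a path from $R_0$ to a corner carries $I$ to $I'$, an invertible constant linear transform of the coordinates at that corner. As $h$ is single valued, the field $\sum v_a\,\partial/\partial I'_a$ annihilates $h$ there.

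Fix an edge $\{\alpha,\beta\}$ with $\alpha\le r$. We use paths in the complex line
$$R_\tau=(\ell_\alpha\ell_\beta+\tau\lambda_{\alpha\beta}z)\prod_{\gamma\ne\alpha,\beta}\ell_\gamma\ \in B_{\mathbb C}.$$
By (9), the components of $I$ span the same space as the $\kappa_j$, the function $\rho_\alpha$, and the $J$'s of the other edges.

The $\kappa_j$ depend only on the part of $R$ of total degree $N$, which is the same for all $R_\tau$. The function $\rho_\alpha$ is globally defined. So these functions continue without monodromy.

Each of the other $J$'s is, up to sign, an integral of $\mu_\gamma\,dz/z^2$ with $\gamma\ne\alpha,\beta$, around a point where the line $\ell_\gamma=0$ meets the rest of the curve. It is continued by letting the circle follow that point. This is possible while the intersection points on each such line stay finite and distinct; they never reach $z=0$. Only finitely many values of $\tau$ are excluded, and none of them gives a corner.

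The intersections with other lines do not move. Those with the conic are the roots of
$$\sigma_{\gamma\alpha}\sigma_{\gamma\beta}\,z^2+(b_\gamma+\tau\lambda_{\alpha\beta})\,z+\lambda_{\gamma\alpha}\lambda_{\gamma\beta}=0,\qquad b_\gamma=\lambda_{\gamma\alpha}\sigma_{\gamma\beta}+\lambda_{\gamma\beta}\sigma_{\gamma\alpha}.\tag{10}$$
If $\{\alpha,\beta,\gamma\}$ is not a triangle, (10) is linear in $z$ and its root is single valued in $\tau$. For a triangle, the discriminant is
$$(b_\gamma+\tau\lambda_{\alpha\beta})^2-4\lambda_{\gamma\alpha}\lambda_{\gamma\beta}\sigma_{\gamma\alpha}\sigma_{\gamma\beta}.$$
It is irreducible as a polynomial in $\tau$ over $\mathbb Q(\lambda_1,\dots,\lambda_N,\sigma_1,\dots,\sigma_r)$, since $\sigma_{\gamma\alpha}$ and $\sigma_{\gamma\beta}$ are non-proportional linear forms in the $\sigma_j$. The $b_\gamma$ are distinct, because $\sigma_\alpha$ occurs in $b_\gamma$ with coefficient $-\lambda_{\gamma\beta}$. So the discriminants have simple zeros, and no two of them have a common zero.

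**Step 2: every $v\in V(h)$ annihilates all $J_{\alpha\beta}$.** For a triangle $\{\alpha,\beta,\gamma\}$, let $u_{\alpha\beta\gamma}$ be the constant field taking the value 1 on $J_{\alpha\beta}$, $J_{\beta\gamma}$ and $J_{\gamma\alpha}$, and 0 on the remaining coordinates. Permuting the indices changes it only by a sign.

Let $\tau$ run from $0$ towards a zero of the discriminant of (10), go once around it, and return by the same route. This exchanges the two roots of (10), and returns every other intersection point to its place. Hence $J_{\gamma\alpha}$ and $J_{\gamma\beta}$ are exchanged. By (9), $J_{\alpha\beta}$ becomes $J_{\alpha\beta}+J_{\gamma\beta}-J_{\gamma\alpha}$. The monodromy is therefore the reflection
$$I\longmapsto I-(J_{\beta\gamma}+J_{\gamma\alpha})\,u_{\alpha\beta\gamma}.$$
By Step 1 it preserves $V(h)$. Thus, for $v\in V(h)$,
$$\big(v(J_{\beta\gamma})+v(J_{\gamma\alpha})\big)\,u_{\alpha\beta\gamma}\in V(h).$$
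The same argument applies to the other two edges of the triangle. Three numbers whose pairwise sums vanish are all zero. We obtain:

$(\ast)$ *If some $v\in V(h)$ is nonzero on the $J$ of an edge of a triangle, then the field $u$ of that triangle lies in $V(h)$.*

Suppose some $v\in V(h)$ is nonzero on some $J$. The triangles are the triples with at least two indices $\le r$. Since $r\ge2$ and $N\ge3$, every edge lies in a triangle, and any two triangles are joined by a chain of triangles in which neighbours share an edge. Repeated use of $(\ast)$ puts every $u_{\alpha\beta\gamma}$ in $V(h)$.

These fields span the constant fields annihilating all $\kappa_j$ and $\rho_\alpha$. Indeed, subtracting multiples of the $u_{1\beta\gamma}$ from such a field makes it vanish on all edges not containing 1, and then (9) makes it vanish on the rest. So $h$ is locally a function of the $\kappa_j$ and $\rho_\alpha$, that is, of the $E^{(m)}_0$ and $E^{(1)}_k$. This contradicts the assumption that $h$ is essential.

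**Step 3: change of corner.** Let $v\in V(h)$. By Step 2 and (9), $v(\rho_\alpha)=v(\kappa_\alpha)$. Now move $\tau$ from $0$ to $\sigma_{\alpha\beta}$. There the conic becomes
$$(\lambda-\lambda_\alpha-\sigma_\beta z)(\lambda-\lambda_\beta-\sigma_\alpha z),$$
so we arrive at the corner with $\sigma_\alpha$ and $\sigma_\beta$ exchanged. The functions continued in Step 1 become the $\kappa$'s, $\rho_\alpha$, and the $J$'s of all edges other than $\{\alpha,\beta\}$ at this corner. Hence $v$ continues to a constant field there which annihilates $h$.

At the new corner, the function in the role of $\kappa_\alpha$ in (9) is the continuation of $\kappa_\beta$. Step 2 at this corner gives $v(\rho_\alpha)=v(\kappa_\beta)$. Therefore $v(\kappa_\alpha)=v(\kappa_\beta)$ for every edge.

If $N>n$, take $\beta>r$. Then $\kappa_\beta\equiv0$, so $v=0$. If $N\le n$, then $v$ is a multiple of the generator of the shift, and the hypothesis again gives $v=0$. ∎

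## 6. Non-resonance and the full set of conserved integrals

A Lax Hamiltonian is *non-resonant* if, for almost every $\Phi\in M$, its trajectory through $\Phi$ is dense in $T_\Phi$.

**Lemma 9.**

1. *If $V(h)=0$, then $h$ is non-resonant.*
2. *If $h$ is non-resonant, every continuous conserved integral of $h$ is constant on $T_\Phi$ for all $\Phi\in M^\circ$, and every polynomial conserved integral belongs to $\mathcal A$.*

*Proof.* (1) For $R\in B^\circ$, each covector in $T^*_RB$ defines a linear combination of the flows of $E$. The covectors whose time-one flow is the identity on a torus over $R$ form a lattice $\Gamma_R$ of rank $d$. It does not depend on the torus, since $U(n)$ permutes these tori transitively.

By the implicit function theorem, $\Gamma_R$ has locally a basis $\theta_1,\dots,\theta_d$ analytic in $R$. Write $dh=\sum\omega_a\theta_a$. The flow of $h$ on each torus is linear, with the analytic frequency vector $\omega(R)$.

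Consider the points of $B^\circ$ near which $k\cdot\omega\equiv0$ for some $k\in\mathbb Z^d\setminus\{0\}$. By analyticity they form an open and closed set. By Lemma 6 it is empty or all of $B^\circ$.

In the second case, take a small ball of $B^\circ$ close to $R_0$, as Theorem 2 allows. By Lemma 7, the forms $2\pi\,dI_a$ are independent sections of $\Gamma$ there. So they are related to the $\theta_a$ by a constant nonsingular integer matrix. The identity $k\cdot\omega\equiv0$ then gives a nonzero constant field annihilating $h$ on the ball. By analyticity this field belongs to $V(h)$, a contradiction.

Thus each $k\cdot\omega$ vanishes only on a null set. For almost every $R$ the frequencies are rationally independent, and Kronecker's theorem gives density. Since $E$ is a submersion on the full measure set $M^\circ$, this holds for almost every $\Phi$.

(2) A continuous conserved integral $f$ is constant on almost every $T_\Phi$. Hence it is invariant under the flows of $E$ almost everywhere, and by continuity everywhere. By Theorem 2 it is constant on every $T_\Phi$ with $\Phi\in M^\circ$.

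If $f$ is a polynomial, it follows that $df$ lies in the span of $dE$ and $dK$ on the open set $M^\circ$. By the Jacobian criterion, $f$ is algebraic over $\mathcal A$. Lemma 3(2) gives $f\in\mathcal A$. ∎

**Theorem 3.** *Let $n\ge2$ and $N\ge3$, and let $\lambda_1,\dots,\lambda_N$ be any distinct real numbers. For a Lax Hamiltonian $h$ the following are equivalent.*

- *(a) $h$ is essential and, if $N\le n$, not shift invariant.*
- *(b) $h$ is non-resonant.*
- *(c) The algebra of polynomial conserved integrals of $h$ is $\mathcal A$.*

*Proof.* Lemmas 8 and 9 give (a)⇒(b)⇒(c). We show that (c) fails when (a) fails.

Suppose $h$ is not essential. By (2), its flow changes $X$ only by conjugation with diagonal unitary matrices. So $\operatorname{Im}(X_{12}X_{23}X_{31})$ is conserved. This polynomial is $U(n)$-invariant, and nonzero because $n\ge2$. It is odd under $\Phi\mapsto\bar\Phi$, whereas $E$ is even. By Lemma 3(3) it is not in $\mathcal A$.

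Suppose $N\le n$ and $h$ is shift invariant. Then $\operatorname{tr}G=0$ in (2), so each $N\times N$ minor of $\Phi$ is conserved. Such a minor is not invariant under $\Phi\mapsto e^{is}\Phi$, and so is not in $\mathcal A$. ∎

**Theorem 4.** *Let $n,N\ge2$, and let $\lambda_1,\dots,\lambda_N$ be any distinct real numbers different from $\pm1$. Each of the systems $H^x$ and $H^t$ derived from the $U(n)$ principal chiral field has the following properties.*

1. *It is Liouville integrable, with the integrals $E$ and (6).*
2. *Almost every trajectory is dense in a joint level set of $E$ and $K$, which is a torus of dimension $d$.*
3. *Every continuous conserved integral is a function of $E$ and $K$ on $M^\circ$. The maximal number of functionally independent conserved integrals is exactly $2nN-d$.*
4. *The polynomial conserved integrals are exactly the polynomials in $E$ and the entries of $K$. Those commuting with all the others are exactly the polynomials in the Lax integrals.*

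*Proof.* Part 1 is Theorem 1. We check that $V(H^x)=0$; for $H^t$ replace $1$ by $-1$. Put $a_\alpha=(1-\lambda_\alpha)^{-1}$.

Let $N\ge3$. The value $q_2(1)$ is not determined by the leading coefficient $E_0^{(2)}$ of $q_2$. So $H^x$ is essential by (4). Moreover,
$$H^x=-\tfrac12\sum_{\alpha,\beta}a_\alpha a_\beta|X_{\alpha\beta}|^2$$
has derivative $-\sum_\alpha a_\alpha^2\rho_\alpha\not\equiv0$ along the shift. Thus Lemma 8 applies.

Let $N=2$. By (9),
$$H^x=-\tfrac12\big(a_1\kappa_1+a_2\kappa_2+(a_2-a_1)J_{12}\big)^2+a_1a_2\kappa_1\kappa_2 .$$
This is a nondegenerate quadratic form in $I$, so again $V(H^x)=0$.

Parts 2 and 3 and the first statement of part 4 now follow from Lemma 9, Theorem 2, Lemma 3(1) and (5). An element of $\mathcal A$ commuting with all entries of $K$ is $U(n)$-invariant. The last statement therefore follows from Lemmas 3(3) and 1. ∎

**Remark 2.** Part 4 accounts for the shortage found in [2]: the Lax operator produces precisely the Poisson centre of the algebra of conserved integrals. For $n\le N$, that algebra is a polynomial ring in $nN+n(n-1)/2$ generators, by Lemma 3(1). The assumption $n\ge2$ is needed. For $n=1$ the frequencies of $H^x$ are proportional to $a_1,\dots,a_N$, which may be rationally dependent.

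Finally, let $\mathcal F_\Lambda$ be the argument shift algebra on Hermitian $N\times N$ matrices, generated by the coefficients of $\det(\lambda-\Lambda-zX)$.

**Theorem 5.** *Let $N\ge3$, and let $\Lambda$ have distinct real entries. Let $h\in\mathcal F_\Lambda$ be real and not a polynomial in the $X_{\alpha\alpha}$ and the $\operatorname{tr}X^k$. Then almost every trajectory of the Euler equation $\dot X=i[G,X]$ of $h$ is dense in its level set of $\mathcal F_\Lambda$. The polynomials Poisson commuting with $h$ are exactly the elements of $\mathcal F_\Lambda$.*

*Proof.* Take $n=N$. Adding $\operatorname{tr}X$ to $h$ does not change the Euler equation, so we may assume that $h$ is not shift invariant. Then Theorem 3 applies. A polynomial in $X$ commuting with $h$ pulls back to a $U(n)$-invariant element of $\mathcal A$, and so lies in $\mathcal F_\Lambda$ by Lemma 3(3).

Each $T_\Phi$ projects onto a whole level set of $\mathcal F_\Lambda$. This proves density for almost every positive definite $X$. The translations $X\mapsto X+c$ preserve the Poisson bracket, $\mathcal F_\Lambda$ and the hypothesis on $h$, so density holds for almost every Hermitian $X$. ∎

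**Remark 3.** The Mishchenko–Fomenko tops have the Hamiltonians
$$h=\sum_{\alpha<\beta}\frac{c_\alpha-c_\beta}{\lambda_\alpha-\lambda_\beta}\,|X_{\alpha\beta}|^2+(\text{a quadratic form in the }X_{\alpha\alpha}),\qquad c_\alpha\in\mathbb R.$$
Up to a polynomial in the $X_{\alpha\alpha}$, this equals $-\sum_\alpha c_\alpha\operatorname{Res}_{\lambda_\alpha}p_2$. Now $\sum_\alpha\lambda_\alpha^k\operatorname{Res}_{\lambda_\alpha}p_2$ equals $E^{(2)}_{k-1}$ for $k\ge1$ and vanishes for $k=0$. So Theorem 5 applies unless $c_\alpha$ is an affine function of $\lambda_\alpha$. In that case the flow is merely conjugation by diagonal matrices.
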